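\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\newtheorem{question}[theo]{Question}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\def\kbar{{\overline k}}
\def\Xbar{{\overline X}}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\ab{{\rm ab}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\inv}{inv}

\title[From abelianized to full fundamental groups]{Galois sections: from abelianized to full fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

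Consider a field $k$ of characteristic $0$, with algebraic closure $\kbar$ and Galois group $\Gamma_k=\Gal(\kbar|k)$. By a \emph{variety} we mean a geometrically connected $k$-scheme $X$ of finite type. Writing $\Xbar=X\times_k\kbar$ and omitting base points, we have the fundamental extension
\begin{equation}\label{full}
1\to\pi_1(\Xbar)\to\pi_1(X)\to\Gamma_k\to1
\end{equation}
and its abelianization
\begin{equation}\label{abel}
1\to\pi_1^\ab(\Xbar)\to\Pi^\ab(X)\to\Gamma_k\to1.
\end{equation}
An extension of $\Gamma_k$ \emph{splits} if it has a continuous homomorphic section. It splits \emph{over} a closed subgroup of $\Gamma_k$, or over a field $K\supset k$, if the corresponding pullback does.

For $X$ smooth and projective, (\ref{abel}) has a quotient $\Pi$ whose kernel is the Tate module of the Albanese variety $\Alb_X$. The two extensions have the same $\ell$-primary part as soon as the N\'eron--Severi group $NS(\Xbar)$ has no $\ell$-torsion. Harari and Szamuely proved that $\Pi$ splits exactly when the class of the Albanese torsor $\Alb^1_X$ belongs to the maximal divisible subgroup of $H^1(k,\Alb_X)$ (\cite{hs}, Theorem 1.2). More precisely, the $\ell$-primary quotient $\Pi_\ell$ splits exactly when $[\Alb^1_X]$ belongs to the maximal $\ell$-divisible subgroup (\cite{hs}, Proposition 2.1).

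For the sequence (\ref{full}) itself this gives a necessary condition, and one expects infinitely many nonabelian obstructions to come after it. We show that over $p$-adic fields, at the prime $p$, none of them survives extensions of degree prime to $p$. This lets us determine the algebraic extensions of $\Q_p$ over which the abelian criterion governs the entire fundamental group.

\begin{theo}\label{main}
Let $k$ be an algebraic extension of $\Q_p$ whose Brauer group is $p$-primary, and $X$ a variety over $k$.

a) The sequence (\ref{full}) splits if and only if (\ref{abel}) does.

b) Suppose $X$ is smooth and projective and $NS(\Xbar)$ has no $p$-torsion. Then $\pi_1(X)\to\Gamma_k$ has a section if and only if $[\Alb^1_X]$ belongs to the maximal divisible subgroup of $H^1(k,\Alb_X)$.

Over every other algebraic extension of $\Q_p$, assertion a) fails for some smooth variety.
\end{theo}

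The theorem applies, for instance, to the maximal unramified extension of degree prime to $p$ of a $p$-adic field (a finite extension of $\Q_p$). It also applies to $\bigcup_{p\nmid n}\Q_p(p^{1/n})$, for a compatible choice of roots. These fields have cohomological dimension $2$. Over them one finds curves of genus at least $2$ for which (\ref{full}) splits although there is no rational divisor class of degree $1$ (Example \ref{exlocal}, for $p$ odd).

Back over a $p$-adic field, we obtain a nonabelian meaning for the condition of \cite{hs}.

\begin{cor}\label{sylow}
Let $X$ be a smooth projective variety over a $p$-adic field $k$, with no $p$-torsion in $NS(\Xbar)$.

a) The sequence (\ref{full}) splits over a Sylow $p$-subgroup of $\Gamma_k$ if and only if $[\Alb^1_X]$ belongs to the maximal $p$-divisible subgroup of $H^1(k,\Alb_X)$.

b) If $X$ is a curve of positive genus, (\ref{full}) splits over all Sylow subgroups of $\Gamma_k$ if and only if $[\Alb^1_X]$ belongs to the maximal divisible subgroup and, for $p$ odd, $X$ has a zero-cycle of odd degree. The last condition is superfluous in odd genus.
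\end{cor}

The main ingredient is a statement that involves no extension of the base field. Denote by $\Pi^{(p)}(X)$ the pushout of (\ref{full}) to the maximal pro-$p$ quotient of $\pi_1(\Xbar)$.

\begin{theo}\label{prop-p}
Let $X$ be a variety over a $p$-adic field $k$, and $r=\dim H^1(\Xbar,\Z/p)$. If $[k:\Q_p]\geq\frac12(r+2)^3$, then $\Pi^{(p)}(X)$ splits if and only if its abelianization does.

In particular, let $X$ be smooth and projective with no $p$-torsion in $NS(\Xbar)$, and assume $[k:\Q_p]\ge4(\dim\Alb_X+1)^3$. Then $\Pi^{(p)}(X)$ splits if and only if $[\Alb^1_X]$ belongs to the maximal $p$-divisible subgroup of $H^1(k,\Alb_X)$.
\end{theo}

We shall see in Section \ref{examples} that the hypothesis on the degree cannot be dropped, even for curves, and that the bound has to grow at least linearly with $r$. We do not know its true order of growth.

Over number fields our result is weaker, in that we treat each finite quotient of $\pi_1(\Xbar)$ but cannot pass to the limit.

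\begin{theo}\label{global}
Let $X$ be a smooth projective curve over a number field $k$, and $p$ a prime such that $[\Alb^1_X]$ belongs to the maximal $p$-divisible subgroup of $H^1(k,\Alb_X)$. If $p=2$, assume that $X$ has a zero-cycle of odd degree over $k_v$ for all places $v\nmid2$. Then for every open subgroup $U\subset\pi_1(\Xbar)$ that is normal in $\pi_1(X)$, the extension $\pi_1(X)/U$ splits over a finite extension of $k$ of degree prime to $p$.
\end{theo}

The work that followed \cite{hs} on criteria of this kind has mostly concerned abelian quotients. Esnault and Wittenberg \cite{ew} treated the birational case, Sa\"{\i}di \cite{saidi} and Choi \cite{choi} small open subvarieties, and \c{C}iperiani and Stix \cite{cs} the divisible subgroup over number fields. On the nonabelian side, the obstruction theory for nilpotent quotients is described in \cite{stix}, and Hoshi \cite{hoshi} constructed pro-$p$ sections of certain special curves that do not come from points. A proof of the section conjecture for proper hyperbolic curves over $p$-adic fields has been announced in \cite{oai}. We make no use of it; Example \ref{exlocal} shows that its conclusion breaks down over the fields of Theorem \ref{main}.

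The closest relatives of Theorem \ref{prop-p} known to us are the reductions of local embedding problems to their abelianizations due to Lur'e, Ishkhanov--Lur'e \cite{il} and Wingberg \cite{wingberg}. These deal with embedding problems for $p$-groups, and in \cite{il} the hypothesis bounds the number of generators of the given Galois group. We impose no condition on the Galois action, and our bound depends only on the number of generators of the kernel. Theorem \ref{global} relies on the work of Harpaz and Wittenberg \cite{hw} on homogeneous spaces.

\section{Proof of Theorem \ref{prop-p}}

In this section $k$ is a $p$-adic field of degree $d$ over $\Q_p$, and $\Gamma=\Gamma_k$. We denote by $N_1=N$, $N_{i+1}=[N,N_i]$ the closed lower central series of a profinite group $N$.

\begin{prop}\label{key}
Let $1\to N\to E\to\Gamma\to1$ be an extension of profinite groups, where $N$ is a pro-$p$ group generated by $r$ elements. If $d\ge\frac12(r+2)^3$ and $E/N_2$ splits, then $E$ splits.
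\end{prop}

This gives the first part of Theorem \ref{prop-p} at once. In the second part the abelianization is $\Pi_p$ and $r=2\dim\Alb_X$, so \cite{hs}, Proposition 2.1 concludes. The arithmetic input is the following (see \cite{nsw}, Chapter VII).

\begin{fact}\label{tate}
The group $\Gamma$ is topologically finitely generated. Let $M$ be a finite $p$-primary $\Gamma$-module and $M^D=\Hom(M,\kbar^\times)$. The finite groups $H^i(\Gamma,M)$ and $H^{2-i}(\Gamma,M^D)$ are dual under the cup-product, and $|H^1(\Gamma,M)|\ge|M|^d$ by the Euler characteristic formula.
\end{fact}

In particular, if $M$ is generated by $r$ elements as an abelian group, then so are all subquotients of $H^0(\Gamma,M)$ and $H^2(\Gamma,M)$.

An extension of $\Gamma$ by a finite group has finitely many sections. By an inverse limit argument over the open characteristic subgroups of $N$, we may therefore assume that \emph{$N$ is finite}, say of order $m$. Put $A=N/N_2$ and $C=N_2/N_3$. These abelian groups are generated by $r$ and $\binom r2$ elements, respectively. Put also $H=H^1(\Gamma,A)$. If $M$ is a quotient module of $A$ killed by $p^j$, then
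\begin{equation}\label{image}
|{\rm Im}(H\to H^1(\Gamma,M))|\ \ge\ |M|^d\,p^{-jr},
\end{equation}
because the cokernel is killed by $p^j$ and embeds in $H^2(\Gamma,\ker(A\to M))$.

Fix a section $s_0$ of $E/N_2$. The other sections are of the form $xs_0$, with $x:\Gamma\to A$ a cocycle. Since $C$ is central in $N/N_3$, conjugation by $s_0$ defines an action of $\Gamma$ on $N/N_3$. Let $\Gamma_0$ be the open normal subgroup of elements acting trivially on both $N/N_3$ and $\mu_m$. A class $x\in H$ restricts to a $\Gamma$-equivariant homomorphism $\Gamma_0\to A$. Call $x$ \emph{full} if this homomorphism is surjective.

We shall find a full class whose section lifts to $E/N_3$, and then show that such a section meets no further obstruction.

\begin{lem}\label{exfull}
There exists a full class.
\end{lem}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of
$$G=\Gamma/\Gamma_0\subset\Aut(N/N_3)\times(\Z/m)^\times.$$
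The kernel of $\Aut(N/N_3)\to\Aut(A)$ is the abelian group $\Hom(A,C)$, which is generated by $r\binom r2$ elements. By a lemma of P.~Hall (\cite{roseblade}, Lemma 5), every $p$-group of automorphisms of a finite abelian $p$-group with $r$ generators is generated by $r(5r-1)/2$ elements. Subgroups of $(\Z/m)^\times$ need at most two generators. Hence $P$ is generated by
$$R=r\binom r2+\frac{r(5r-1)}2+2$$
elements. Note that $d\geq\frac12(r^3+4r^2+3r+8)=R+2r+2$.

If $x$ is not full, there is a simple quotient $W$ of the module $A$ such that the image of $x$ in $H^1(\Gamma,W)$ vanishes on $\Gamma_0$, and so lies in $H^1(G,W)$. This group embeds in $H^1(P,W)$ and has order at most $|W|^R$. By (\ref{image}), the classes with this property for a given $W$ form a proportion at most $p^r|W|^{R-d}$ of $H$. There are at most $p^{ir}$ simple quotients of order $p^i$. Thus the proportion of classes that are not full is at most
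$$p^r\sum_{i\ge1}p^{-i(d-R-r)}\ \le\ 2p^{-2}\ <\ 1.\qedhere$$
\end{proof}

Denote by $o(x)\in H^2(\Gamma,C)$ the obstruction to lifting $xs_0$ to $E/N_3$. If $u:\Gamma\to N/N_3$ is a continuous lift of the cocycle $x$, then $o(x)-o(0)$ is represented by $u_\sigma\,{}^\sigma u_\tau\,u_{\sigma\tau}^{-1}$. It depends only on the class of $x$. If $v$ lifts $y$, then $uv$ lifts $x+y$, and moving $v_\sigma$ past ${}^\sigma u_\tau$ gives the formula of Zarhin \cite{zarhin}:
\begin{equation}\label{quad}
o(x+y)-o(x)-o(y)+o(0)=y\cup x.
\end{equation}
Here the cup-product is taken for the commutator pairing $A\times A\to C$.

\begin{lem}\label{zero}
There exists a full class $x$ with $o(x)=0$.
\end{lem}

\begin{proof}
Take a full class $x_0$, and $\gamma_1,\dots,\gamma_r\in\Gamma_0$ such that the $x_0(\gamma_i)$ generate $A$. The subgroup
$$H_0=\{x\in H:\ x(\gamma_i)\in pA\ \text{ for all }i\}$$
has index at most $p^{r^2}$, and every element of $x_0+H_0$ is full. We count the zeros of $o$ in this coset.

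The dual of $H^2(\Gamma,C)$ is $\Lambda=\Hom_\Gamma(C,\mu_m)$. For $\lambda\in\Lambda$ set
$$f_\lambda(x)=\exp(2\pi i\,\inv\lambda_*o(x)).$$
Suppose $\lambda$ has order $p^j>1$. Its composite with the commutator is an alternating pairing on $A$. This defines a map $\iota:A\to A^D$, whose image $M$ is killed by $p^j$. As commutators generate $C$, the pairing takes a value of order $p^j$, and therefore $|M|\ge p^{2j}$. The kernel of $H^1(\Gamma,M)\to H^1(\Gamma,A^D)$ is a quotient of $H^0(\Gamma,A^D/M)$ killed by $p^j$, so its order is at most $p^{jr}$. Together with (\ref{image}) this gives
$$[H:\ker\iota_*]\ \ge\ p^{2j(d-r)}.$$

By (\ref{quad}) and Fact \ref{tate}, the function $x\mapsto f_\lambda(x+y)\overline{f_\lambda(x)}$ is a constant multiple of a character of $H$, and this character is trivial only for $y\in\ker\iota_*$. Expanding the square, we get for every character $\psi$ of $H$
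$$\Big|\frac1{|H|}\sum_{x\in H}\psi(x)f_\lambda(x)\Big|^2\le\frac{|\ker\iota_*|}{|H|}\le p^{-2j(d-r)}.$$
Summing over the characters of $H/H_0$, we see that the mean value of $f_\lambda$ on $x_0+H_0$ has absolute value at most $p^{r^2-j(d-r)}$.

There are at most $p^{j\binom r2}$ elements of order $p^j$ in $\Lambda$, and we have $d\ge r^2+r+\binom r2+2$. So the mean value of $\sum_{\lambda\in\Lambda}f_\lambda$ on $x_0+H_0$ is at least
$$1-p^{r^2}\sum_{j\ge1}p^{-j\left(d-r-\binom r2\right)}\ \ge\ 1-2p^{-2}\ >\ 0.$$
Since $\sum_\lambda f_\lambda(x)=0$ whenever $o(x)\neq0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $s=xs_0$ with $x$ as in Lemma \ref{zero}. We prove by induction on $n\ge2$ that $s$ lifts to a section of $E/N_{n+1}$. For $n=2$ this is the equation $o(x)=0$.

Given a lift to $E/N_{n+1}$, let $t$ be the induced section of $E/N_n$; it still lifts $s$. The group $B=N_n/N_{n+2}$ is centralized by $N_2$, so it is abelian and $\Gamma$ acts on it through $s$. The obstruction to lifting $t$ to $E/N_{n+2}$ lies in the kernel of
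$$H^2(\Gamma,B)\to H^2(\Gamma,N_n/N_{n+1}).$$
We claim that this map is injective. By duality, we have to show that every $\lambda\in\Hom_\Gamma(B,\mu_m)$ vanishes on $N_{n+1}/N_{n+2}$.

Let $E_0\subset E$ be the centralizer of $N/N_3$. From $[E_0,N]\subset N_3$, the three subgroups lemma gives $[E_0,N_i]\subset N_{i+2}$ for all $i$, so $E_0$ acts trivially on $B$. Consequently an element $\gamma\in\Gamma_0$ acts on $B$ as conjugation by $x(\gamma)$, while it acts trivially on $\mu_m$. As $x$ is full, $\lambda$ is invariant under conjugation by all of $N$. Hence it kills $[N,N_n]=N_{n+1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

In this section we prove parts a) and b) of the theorem, and Corollary \ref{sylow}. Let $1\to\Delta\to E\to\Gamma\to1$ be an extension of profinite groups. For a prime $\ell$, write $E^{(\ell)}$ and $E^\ab_\ell$ for its pushouts to the maximal pro-$\ell$ quotient and the maximal abelian pro-$\ell$ quotient of $\Delta$. An open subgroup $F\subset E$ will be viewed as an extension of its image $\Gamma_F\subset\Gamma$ by $\Delta_F=F\cap\Delta$.

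We begin with two transfer arguments in the spirit of Gasch\"utz \cite{gaschutz}.

\begin{lem}\label{transfer}
Let $F\subset E$ be an open subgroup of index prime to $\ell$. If $E^\ab_\ell$ splits, so does $F^\ab_\ell$.
\end{lem}

\begin{proof}
Replacing $E$ by $F\Delta$, we may assume $\Gamma_F=\Gamma$. Let $M$ be the kernel of $F^\ab_\ell\to\Gamma$, and $c\in H^2_{\rm cont}(\Gamma,M)$ the class of this extension. The inflation of $c$ to $F$ is zero. As $[E:F]$ is invertible on $M$, a restriction-corestriction argument shows that its inflation to $E$ is zero too. Thus $E\to\Gamma$ lifts to a homomorphism $E\to F^\ab_\ell$. This homomorphism sends $\Delta$ into $M$, so it factors through $E^\ab_\ell$. Now compose with a section of $E^\ab_\ell$.
\end{proof}

\begin{lem}\label{descent}
Let $\Gamma=\Gamma_k$ with $k$ a $p$-adic field. If $E^\ab_\ell$ splits over a closed subgroup of $\Gamma$ of supernatural index prime to $\ell$, then it splits.
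\end{lem}

\begin{proof}
Restriction to such a subgroup is injective on cohomology with finite $\ell$-primary coefficients. So each quotient of $E_\ell^\ab$ with finite kernel has a finite nonempty set of sections, and we take the inverse limit.
\end{proof}

Recall that for $L$ algebraic over $\Q_p$, the $\ell$-primary part of $\Br L$ vanishes if and only if $\ell^\infty$ divides $[L:\Q_p]$, and that in this case ${\rm cd}_\ell\,\Gamma_L\le1$ (\cite{nsw}, Theorem 7.1.8).

\begin{prop}\label{tower}
Let $\Gamma=\Gamma_k$ with $k$ a $p$-adic field, and let $L|k$ be an algebraic extension whose degree is prime to $p$ and divisible by $\ell^\infty$ for all $\ell\ne p$. If $\Delta$ is topologically finitely generated and $E^\ab_p$ splits, then $E$ splits over $L$.
\end{prop}

We obtain the section as the intersection of a tower of open subgroups, following the point of view of Tamagawa \cite{tama}.

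\begin{proof}
Call an open subgroup $F\subset E$ \emph{good} if $\Gamma_F\supset\Gamma_L$ and $F^\ab_p$ splits. Thus $E$ is good. Let $F$ be good, and let $U\subset\Delta$ be an open subgroup that is normal in $E$. Put
$$U_F=U\cap\Delta_F,\qquad Q=\Delta_F/U_F,\qquad\overline F=F/U_F.$$
We claim that if $Q\ne1$, there is a good $F'\subset F$ such that $\Delta_{F'}$ does not surject onto $Q$. Let $P$ be a Sylow $p$-subgroup of $Q$. There are three cases.

\smallskip
\emph{Case 1: $P$ is not normal in $Q$.} Let $F'$ be the preimage of the normalizer of $P$ in $\overline F$. The Frattini argument gives $\Gamma_{F'}=\Gamma_F$, and $[F:F']$ is the number of Sylow $p$-subgroups of $Q$, which is prime to $p$. So $F'$ is good by Lemma \ref{transfer}. The image of $\Delta_{F'}$ in $Q$ is the normalizer of $P$, a proper subgroup.

\smallskip
\emph{Case 2: $P$ is normal and $P\ne Q$.} The extension $\overline F/P$ of $\Gamma_F$ by $Q/P$ splits over $\Gamma_L$. Indeed, let $S$ be a minimal closed subgroup of $\overline F/P$ with image $\Gamma_L$, and $S_0=S\cap(Q/P)$. By the Frattini argument and minimality, all Sylow subgroups of $S_0$ are normal. If $S_0$ were nontrivial, it would have a nontrivial characteristic abelian $\ell$-quotient with $\ell\ne p$. The corresponding quotient of $S$ would split because ${\rm cd}_\ell\,\Gamma_L\le1$, contradicting minimality. Hence $S_0=1$.

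For a small enough open normal subgroup $V\subset\overline F/P$, the group $SV$ also meets $Q/P$ trivially. Let $F'$ be its preimage in $F$. Then $\Gamma_{F'}\supset\Gamma_L$, and $[F:F']=|Q/P|\cdot[\Gamma_F:\Gamma_{F'}]$ is prime to $p$. So $F'$ is good by Lemma \ref{transfer}, and the image of $\Delta_{F'}$ in $Q$ is $P$.

\smallskip
\emph{Case 3: $P=Q$.} The maximal pro-$p$ quotient $N$ of $\Delta_F$ is finitely generated. We may replace $F$ by the preimage in $F$ of any open subgroup of $\Gamma_F$ containing $\Gamma_L$; this keeps $F$ good and does not change $\Delta_F$. Since $L|k$ is infinite, we may thus assume that the fixed field of $\Gamma_F$ has large enough degree for Proposition \ref{key}. We get a section $s$ of $F^{(p)}$.

Let $\overline U$ be the image of $U_F$ in $N$, and $F'$ the preimage in $F$ of the open subgroup $\overline U\cdot s(\Gamma_F)$ of $F^{(p)}$. Because $Q$ is a $p$-group, $U_F$ contains the kernel of $\Delta_F\to N$, and this kernel has no nontrivial pro-$p$ quotient. So $\Delta_{F'}=U_F$, and the maximal pro-$p$ quotient of this group is $\overline U$. Therefore $F'^{(p)}=\overline U\cdot s(\Gamma_F)$ splits, and $F'$ is good. The claim is proven.

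\smallskip
Applying the claim finitely many times, we find a good subgroup of $F$ whose intersection with $\Delta$ lies in $U$. Now let $U$ run through a sequence of open characteristic subgroups of $\Delta$ with trivial intersection. We obtain good subgroups $F_1\supset F_2\supset\cdots$ with $\bigcap\Delta_{F_n}=1$. By compactness, $\bigcap F_n$ maps isomorphically onto $\bigcap\Gamma_{F_n}$, which contains $\Gamma_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} a) and b)]
In both parts the condition is necessary, and implies that $\pi_1(X)^\ab_p$ splits; for b) we use \cite{hs}, Theorem 1.2. It remains to deduce that (\ref{full}) splits.

If $p^\infty$ divides $[k:\Q_p]$, then $\Gamma_k$ has cohomological dimension at most $1$, and all its extensions split. Otherwise $X$ descends to a variety $X_0$ over a $p$-adic field $k_0\subset k$ with $[k:k_0]$ prime to $p$. By Lemma \ref{descent} the extension $\pi_1(X_0)^\ab_p$ splits. In characteristic $0$ the group $\pi_1(\Xbar)$ is topologically finitely generated, so Proposition \ref{tower} applies.
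\end{proof}

For a smooth projective curve $X$, the \emph{period} is the order of $[\Alb^1_X]$, and the \emph{index} is the least positive degree of a zero-cycle.

\begin{fact}\label{licht}
Let $X$ be a smooth projective curve of genus $g$ over a $p$-adic field $k$, with period $P$ and index $I$. Then $P\mid I\mid2P$, and $I=P$ if $(2g-2)/I$ is even (\cite{licht}, Theorem 7). In particular, $I$ is odd if $g$ and $P$ are.

Moreover,   $H^1(k,\Alb_X)$ has finite $\ell$-primary part for $\ell\ne p$ (\cite{hs}, Fact 3.2). So $P$ is prime to $\ell$ whenever $[\Alb^1_X]$ belongs to an $\ell$-divisible subgroup.
\end{fact}

\begin{proof}[Proof of Corollary \ref{sylow}]
A section over a Sylow $\ell$-subgroup makes $\Pi_\ell$ split, by Lemma \ref{descent}. By \cite{hs}, the divisibility conditions in a) and b) are therefore necessary. Sufficiency in a) is Proposition \ref{tower} for the fixed field of a Sylow $p$-subgroup.

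Under the conditions of b), Fact \ref{licht} shows that the index is a power of $p$; in odd genus the divisibility of $[\Alb^1_X]$ alone implies this. For $\ell\ne p$ there is then a closed point of degree prime to $\ell$, whence a section over a Sylow $\ell$-subgroup.

Finally, let $p$ be odd and let $s$ be a section over a Sylow $2$-subgroup $S$. We argue as Stix does for sections over $\Gamma_k$ (see \cite{stix}). Let $U$ be the kernel of $\pi_1(\Xbar)\to\pi_1^\ab(\Xbar)/2$. A small open subgroup of $\pi_1(X)$ containing $U\cdot s(S)$ meets $\pi_1(\Xbar)$ in $U$. It defines an \'etale cover $Y\to X$ whose field of constants has odd degree over $k$, and whose genus $1+4^g(g-1)$ is odd. As $\pi_1(Y)$ splits over $S$, the period of $Y$ is odd, hence so is its index. Thus $X$ has a closed point of odd degree.
\end{proof}

\section{Examples and counterexamples}\label{examples}

\begin{ex}\label{exlocal}
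For $p$ odd, Harari and Szamuely constructed a curve $Y$ of genus $p+1$ over $\Q_p$ such that $[\Alb^1_Y]$ has order $p$ and belongs to the maximal divisible subgroup (\cite{hs}, Proposition 3.4). Let $k|\Q_p$ be algebraic of degree prime to $p$. The class remains nonzero over $k$, so $Y_k$ has no rational divisor class of degree $1$. Yet $\Pi^{(p)}(Y_k)$ splits if $k$ has finite degree at least $4(p+2)^3$, and $\pi_1(Y_k)$ itself splits if $\Br k$ is $p$-primary.
\end{ex}

To see that our hypotheses are needed, we use a standard construction (see e.g.\ \cite{ps}), which will serve again in the next section.

\begin{lem}\label{homog}
Let $k$ have characteristic $0$, and let $E$ be an extension of $\Gamma_k$ by a finite group $N$. There is a homogeneous space $Z$ of some $\SL_n$ over $k$ with $\pi_1(Z)=E$ and $\Br Z=H^2(E,\kbar^\times)$. Every section of $E$ over a field $K\supset k$ is induced, up to conjugacy, by a $K$-point of $Z$.
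\end{lem}

\begin{proof}
Choose an open normal subgroup $V\subset E$ with $V\cap N=1$, and an embedding $E/V\subset\SL_n(\Q)$. Let $E$ act on $\SL_{n,\kbar}$ by right translation combined with the Galois action on $\kbar$, and let $Z$ be the quotient. The variety $\SL_{n,\kbar}$ is simply connected, its units are constant, and its Picard and Brauer groups vanish. This identifies $\pi_1(Z)$ and, by the Hochschild--Serre spectral sequence, $\Br Z$. For a section $t$ over $K$, the quotient of $\SL_{n,\overline K}$ by $t(\Gamma_K)$ is a $K$-torsor under $\SL_n$. It has a rational point, whose image in $Z$ induces $t$.
\end{proof}

Central extensions similar to the next one were used by Florence \cite{florence} to distinguish rational points from zero-cycles of degree $1$.

\begin{lem}\label{heis}
Let $k$ have characteristic $0$, let $\alpha\in\Br k$ have prime order $\ell$, and let $a>\dim H^1(k,\Z/\ell)$ be an integer. There is a nonsplit extension $E$ of $\Gamma_k$ by a finite $\ell$-group $N$ with $2a$ generators such that $E/N_2$ splits.
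\end{lem}

\begin{proof}
Put $C=(\Z/\ell)^a\otimes\mu_\ell^a$. Let $N=(\Z/\ell)^a\times\mu_\ell^a\times C$, with the natural Galois action and the group law
$$(u,v,w)(u',v',w')=(u+u',\,v+v',\,w+w'+u\otimes v').$$
Then $N_2=C$ is central. Identify $H^2(k,C)$ with $a\times a$ matrices over $H^2(k,\mu_\ell)$, and let $c$ be a normalized cocycle representing the scalar matrix $-\alpha$. Define $E=N\times\Gamma_k$ with the law $(n,\sigma)(n',\tau)=(n\,{}^\sigma n'\,c_{\sigma,\tau},\sigma\tau)$.

The extension $E/N_2$ splits. Its sections give classes $x_i\in H^1(k,\Z/\ell)$ and $y_j\in H^1(k,\mu_\ell)$ for $1\le i,j\le a$, and a section lifts to $E$ exactly when $x_i\cup y_j=\delta_{ij}\alpha$ for all $i,j$. These equations would make the $x_i$ linearly independent.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $k$ be algebraic over $\Q_p$, and suppose $\Br k$ has an element of prime order $\ell\ne p$. The space $H^1(k,\Z/\ell)$ has dimension at most $2$, being a direct limit of such spaces. Apply Lemma \ref{heis} with $a=3$, and then Lemma \ref{homog}.
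\end{proof}

Over a $p$-adic field of degree $d$ we have $\dim H^1(k,\Z/p)\le d+2$. So the same argument with $\ell=p$ shows that the first conclusion of Theorem \ref{prop-p} can fail for $r=2d+6$. The conclusion can also fail for curves, even when the Albanese torsor is trivial.

\begin{prop}
Over every $p$-adic field $k$ there is a smooth projective curve $X$ with a zero-cycle of degree $1$ such that $\Pi^{(p)}(X)$ does not split.
\end{prop}

\begin{proof}
Take $E$ from Lemma \ref{heis} with $\ell=p$, and $V$ as in the proof of Lemma \ref{homog}. Let $E$ act semilinearly on the projective space over $\kbar$ attached to two copies of the regular representation of $E/V$. The quotient is a projective $k$-variety. Let $Z^0$ be the image in it of the locus where $N$ acts freely. This is a smooth open subset whose complement has codimension at least $2$, and it comes with a homomorphism $\pi_1(Z^0)\to E$ over $\Gamma_k$.

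By Hilbert's Theorem 90, $Z^0$ has a $K$-point whenever $E$ splits over $K$. By Proposition \ref{key} this happens for all finite extensions $K|k$ of large degree. So $Z^0$ has two closed points of coprime degrees. A general complete intersection curve $X$ of high degree through them is smooth, geometrically connected and contained in $Z^0$, by Bertini's theorem \cite{ka}. The map $\pi_1(X)\to E$ factors through $\Pi^{(p)}(X)$, which therefore has no section.
\end{proof}

\section{The case of a number field}

We shall deduce Theorem \ref{global} from the following result.

\begin{fact}[\cite{hw}, Th\'eor\`eme A]\label{hwfact}
Let $Z^c$ be a smooth compactification of a homogeneous space of $\SL_n$ over a number field $k$. Suppose there are zero-cycles $z_v$ on $Z^c_{k_v}$, all of the same degree $\delta$, such that $\sum_v\beta(z_v)=0$ for every $\beta\in\Br Z^c$. Then for each integer $e>0$ there is a zero-cycle on $Z^c$ whose degree is congruent to $\delta$ modulo $e$.
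\end{fact}

Here $\beta(z_v)\in\Q/\Z$ is the usual local pairing; for given $\beta$ it vanishes at almost all $v$. The role of Proposition \ref{key} is to show that, at a place above $p$, zero-cycles can absorb the contribution of all transcendental classes.

Let $k$ be a field of characteristic $0$, and $E$ an extension of $\Gamma_k$ by a finite $p$-group $N$. Put $A=N/N_2$, and assume given a section of $E/N_2$. It identifies $E/N_2$ with $A\rtimes\Gamma_k$, and projection to $A$ defines a class $u\in H^1(E/N_2,A)$, which we also regard as a class on $E$. Call $\beta\in H^2(E,\kbar^\times)$ \emph{algebraic} if its restriction to $N$ is zero, and \emph{constant} if it comes from $\Br k$. The Hochschild--Serre spectral sequence shows that $H^2(E,\kbar^\times)$ is $p$-primary modulo constant classes. It also shows that each algebraic class can be written uniquely as
\begin{equation}\label{alg}
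\beta=b(\beta)+u\cup\eta(\beta),\qquad b(\beta)\in\Br k,\quad\eta(\beta)\in H^1(k,A^D).
\end{equation}

\begin{lem}\label{nondeg}
In this situation, suppose $k$ is a $p$-adic field and $\beta\in H^2(E,\kbar^\times)$ is a nonzero class of $p$-power order. Then $t^*\beta\neq0$ for some section $t$ of $E$ over a finite extension of $k$.
\end{lem}

\begin{proof}
Lift $\beta$ to a class in $H^2(E,\mu_m)$, again denoted $\beta$, where $m$ is a power of $p$. If $\beta$ is algebraic, take $m$ large and use the lift given by (\ref{alg}). Let $N$ have $r$ generators. Choose $K|k$ finite of degree prime to $p$ with $[K:\Q_p]\ge\frac12(r+3)^3$, and let $E_K\subset E$ be the preimage of $\Gamma_K$.

For $c\in H^2(K,\mu_m)\subset\Br K$, let $\widetilde E_c$ be the extension of $E_K$ by $\mu_m$ with class $\beta-c$. It is an extension of $\Gamma_K$ by a $p$-group $\widetilde N$ with $r+1$ generators, which is independent of $c$. As such it splits if and only if $t^*\beta=c$ for some section $t$ of $E_K$. By Proposition \ref{key}, it is enough to find $c\ne0$ such that $\widetilde E_c/\widetilde N_2$ splits.

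Suppose $\beta$ is algebraic. The classes $b(\beta)$ and $\eta(\beta)$ are $p$-primary and not both zero, and this remains so over $K$. By Fact \ref{tate} there is $x\in H^1(K,A)$ with $c=b(\beta)_K+x\cup\eta(\beta)_K\ne0$. Here $\widetilde N=N\times\mu_m$, and $\widetilde E_c/\widetilde N_2$ is the extension of $E_K/N_2$ by $\mu_m$ with class $\beta-c$. The section defined by $x$ lifts to it.

Suppose $\beta$ is not algebraic. Then $\mu_p\subset\widetilde N_2$. Indeed, otherwise $\mu_m$ would embed in $\widetilde N/\widetilde N_2$, the character $\mu_m\to\kbar^\times$ would extend to $\widetilde N$, and $\beta$ would vanish in $H^2(N,\kbar^\times)$. By Proposition \ref{key} there is a section $t$ of $E_K$. We may assume $t^*\beta=0$, so that $\widetilde E_0$ splits. Take $c$ of order $p$, represented by a cocycle with values in $\mu_p$. Then $\widetilde E_c/\widetilde N_2\cong\widetilde E_0/\widetilde N_2$ splits.
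\end{proof}

\begin{cor}\label{surj}
Keep $k$ and $E$ as in the lemma, and let $Z$ be given by Lemma \ref{homog}. Let $B\subset\Br Z$ be a finite $p$-subgroup. Every homomorphism $B\to\Q/\Z$ vanishing on the constant classes of $B$ is evaluation at a zero-cycle of degree $0$ on $Z$.
\end{cor}

\begin{proof}
By duality for finite abelian groups, it suffices to show that a class $\beta\in B$ killed by all zero-cycles of degree $0$ is constant. For such a class there is a $p$-primary $c\in\Br k$ with $\beta(z)=\deg(z)\inv c$ for all $z$. Then $\beta-c$ vanishes at each closed point of $Z$, hence on each section of $E$ over a finite extension. So it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Put $E=\pi_1(X)/U$ and $N=\pi_1(\Xbar)/U$. By \cite{hs}, Proposition 2.1, the divisibility hypothesis means that $\Pi_p=\pi_1(X)^\ab_p$ splits.

We first reduce to the case where $N$ is a $p$-group. The product of a Sylow $p$-subgroup of $E$ with an open normal subgroup meeting $N$ trivially is open of index prime to $p$, and meets $N$ in a $p$-group. It corresponds to an \'etale cover of $X$, which is a curve over an extension of $k$ of degree prime to $p$. This curve satisfies the hypotheses of the theorem, by Lemma \ref{transfer} and, for $p=2$, by pulling back local zero-cycles. So we may replace $X$ by it.

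Fix a section of $\Pi_p$. It induces one of $E/N_2$, so the notation of (\ref{alg}) applies. Moreover, the class $u$, viewed on $\pi_1(X)$, lifts to a class $\tilde u\in H^1_{\rm cont}(\pi_1(X),T)$ defined in the same way, where $T$ is the $p$-adic Tate module of $J=\Alb_X$.

Let $Z$ be given by Lemma \ref{homog}, and let $Z^c$ be a smooth compactification. Since $Z^c$ is geometrically unirational, $\Br Z^c$ is finite modulo constants. It is therefore generated by the constants and a finite $p$-subgroup $B$. Let $B_1\subset B$ be the subgroup of algebraic classes, and $\delta$ the prime-to-$p$ part of the index of $X$. By Lemma \ref{homog}, a zero-cycle on $X_{k_v}$ yields one on $Z_{k_v}$ with the same degree and the same pairing with $H^2(E,\kbar^\times)$. We look for zero-cycles $z_v$ of degree $\delta$ on $Z_{k_v}$ such that
\begin{equation}\label{match}
\beta(z_v)=\delta\inv_vb(\beta)\qquad\text{for all }\beta\in B_1.
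\end{equation}

\emph{Places not dividing $p$.} The index of $X_{k_v}$ is prime to $p$. This is assumed for $p=2$. For $p$ odd it is clear at infinite places and follows from Fact \ref{licht} at finite ones. Hence there is a zero-cycle $z$ of degree $\delta$ on $X_{k_v}$.

Evaluating at closed points and corestricting gives a class $\tilde u(z)\in H^1_{\rm cont}(k_v,T)$. On zero-cycles of degree $0$ this construction is, up to sign, the Kummer map
$$\Pic^0(X_{k_v})\to J(k_v)\to H^1_{\rm cont}(k_v,T).$$
As $v\nmid p$, both $\varprojlim J(k_v)/p^n$ and the $p$-primary part of $H^1(k_v,J)$ are finite. So the second arrow is a surjection onto a finite $p$-group. The cokernel of the first arrow is killed by the index of $X_{k_v}$, so the composite is surjective. We may therefore modify $z$ by a cycle of degree $0$ so that $\tilde u(z)=0$, and thus $u(z)=0$. By (\ref{alg}) and the projection formula, the corresponding cycle $z_v$ on $Z_{k_v}$ satisfies (\ref{match}).

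\smallskip
\emph{Places dividing $p$.} We show that \emph{every} homomorphism $\phi:B\to\Q/\Z$ that agrees with $\delta\inv_vb$ on $B_1$ is evaluation at a zero-cycle of degree $\delta$. Such homomorphisms exist because $\Q/\Z$ is divisible.

By Proposition \ref{key} the variety $Z_{k_v}$ has a zero-cycle of degree prime to $p$. It also has one whose degree is the index of $X$, hence a cycle $z$ of degree $\delta$. A class $\beta\in B$ that becomes constant over $k_v$ lies in $B_1$, and over $k_v$ it equals $b(\beta)$. So $\beta\mapsto\phi(\beta)-\beta(z)$ vanishes on all such classes. Now Corollary \ref{surj}, applied to the image of $B$ in $\Br Z_{k_v}$, provides the required correction of $z$.

\smallskip
Fix a place $v_0\mid p$, and choose $z_v$ satisfying (\ref{match}) for all $v\ne v_0$. By the reciprocity law for $b(\beta)$, the homomorphism $\phi(\beta)=-\sum_{v\ne v_0}\beta(z_v)$ agrees with $\delta\inv_{v_0}b$ on $B_1$. Let $z_{v_0}$ be a cycle of degree $\delta$ realizing it. The family $(z_v)$ is orthogonal to $B$, and also to the constants because the degrees are equal.

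Fact \ref{hwfact} with $e=p$ now gives a zero-cycle on $Z^c$ of degree prime to $p$, which we may move into $Z$. Thus $Z$ has a closed point of degree prime to $p$, and $E=\pi_1(Z)$ splits over its residue field.
\end{proof}

\begin{ex}
Let $X$ be the smooth projective curve of genus $4$ over $\Q$ with affine equation $3w^6+4y^3+5=0$. It is a double cover of the Selmer cubic $Y:3x^3+4y^3+5z^3=0$. The class $[Y]$ is a nonzero element of the maximal divisible subgroup of $H^1(\Q,\Alb_Y)$ (\cite{cs}, Theorem B).

The closed point $w=0$ has degree $3$, so $3[\Alb^1_X]=0$. Pushforward of divisors sends $[\Alb^1_X]$ to $[Y]$, and pullback sends $[Y]$ to $2[\Alb^1_X]=-[\Alb^1_X]$. Hence $[\Alb^1_X]$ has order $3$ and belongs to the maximal divisible subgroup. All closed points of $X$ thus have degree divisible by $3$, whereas each $\pi_1(X)/U$ as in Theorem \ref{global} splits over a number field of degree prime to $3$.
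\end{ex}

In the other direction, the conclusion of Theorem \ref{global} implies that $[\Alb^1_X]$ is divisible by every power of $p$. Indeed, the class of $\Pi_p/p^nT$ is the coboundary of $[\Alb^1_X]$ in the Kummer sequence for $p^n$ (\cite{hs}, proof of Proposition 2.2). What we lack for the argument of Section \ref{proofmain} is a global substitute for Case 3, and the following remains open.

\begin{question}
Under the hypotheses of Theorem \ref{global}, does the sequence (\ref{full}) split over a Sylow $p$-subgroup of $\Gamma_k$?
\end{question}

\begin{thebibliography}{99}

\bibitem{choi} D. Choi, Geometrically abelian sections on higher-dimensional varieties, preprint {\tt arXiv:2610.12344}.

\bibitem{cs} M. \c{C}iperiani, J. Stix, Weil--Ch\^atelet divisible elements in Tate--Shafarevich groups I: The Bashmakov problem for elliptic curves over $\Q$, {\em Compositio Math.} 149 (2013), 729--753.

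\bibitem{ew} H. Esnault, O. Wittenberg, On abelian birational sections, {\em J. Amer. Math. Soc.} 23 (2010), 713--724.

\bibitem{florence} M. Florence, Z\'ero-cycles de degr\'e un sur les espaces homog\`enes, {\em Int. Math. Res. Not.} 2004, no. 54, 2897--2914.

\bibitem{gaschutz} W. Gasch\"utz, Zur Erweiterungstheorie der endlichen Gruppen, {\em J. reine angew. Math.} 190 (1952), 93--107.

\bibitem{hs} D. Harari, T. Szamuely, Galois sections for abelianized fundamental groups (with an appendix by E. V. Flynn), {\em Math. Ann.} 344 (2009), 779--800.

\bibitem{hw} Y. Harpaz, O. Wittenberg, Z\'ero-cycles sur les espaces homog\`enes et probl\`eme de Galois inverse, {\em J. Amer. Math. Soc.} 33 (2020), 775--805.

\bibitem{hoshi} Y. Hoshi, Existence of nongeometric pro-$p$ Galois sections of hyperbolic curves, {\em Publ. Res. Inst. Math. Sci.} 46 (2010), 829--848.

\bibitem{il} V. V. Ishkhanov, B. B. Lur'e, Embedding problem with nonabelian kernel for local fields, {\em J. Math. Sci. (N.Y.)} 161 (2009), 553--557.

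\bibitem{ka} S. Kleiman, A. Altman, Bertini theorems for hypersurface sections containing a subscheme, {\em Comm. Algebra} 7 (1979), 775--790.

\bibitem{licht} S. Lichtenbaum, Duality theorems for curves over $p$-adic fields, {\em Invent. Math.} 7 (1969), 120--136.

\bibitem{nsw} J. Neukirch, A. Schmidt, K. Wingberg, {\em Cohomology of Number Fields}, second edition, Springer, Berlin, 2008.

\bibitem{oai} OpenAI, The $p$-adic section conjecture, preprint, 2026, {\tt github.com/openai/math}.

\bibitem{ps} A. P\'al, T. M. Schlank, Brauer--Manin obstruction to the local-global principle for the embedding problem, {\em Int. J. Number Theory} 18 (2022).

\bibitem{roseblade} J. E. Roseblade, On groups in which every subgroup is subnormal, {\em J. Algebra} 2 (1965), 402--412.

\bibitem{saidi} M. Sa\"{\i}di, Arithmetic of $p$-adic curves and sections of geometrically abelian fundamental groups, {\em Math. Z.} 297 (2021); {\tt arXiv:2005.04971}.

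\bibitem{stix} J. Stix, {\em Rational Points and Arithmetic of Fundamental Groups}, Lecture Notes in Mathematics, vol. 2054, Springer, Heidelberg, 2013.

\bibitem{tama} A. Tamagawa, The Grothendieck conjecture for affine curves, {\em Compositio Math.} 109 (1997), 135--194.

\bibitem{wingberg} K. Wingberg, On the embedding problem with non-abelian kernel, preprint, Heidelberg, 2010.

\bibitem{zarhin} Yu. G. Zarhin, Noncommutative cohomology and Mumford groups (Russian), {\em Mat. Zametki} 15 (1974), 415--419.

\end{thebibliography}
\end{document}
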